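\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Vh}{\mathbb{V}_h}
\newcommand{\Th}{\mathcal{T}_h}
\newcommand{\AT}{A_{\mathcal{T}}}
\newcommand{\hT}{h_{\mathcal{T}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bw}{\mathbf{w}}

\title{Sharp error estimates of discontinuous Galerkin methods for stochastic Maxwell equations in up to three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study semi-discrete discontinuous Galerkin methods of degree $k\ge0$ for stochastic Maxwell equations with multiplicative noise. The optimal order $k+1$ is proved for the three-dimensional system on all shape-regular tetrahedral meshes, for the upwind flux and every other uniformly dissipative flux. The estimate is uniform in time and holds in all moments. In two dimensions, the mesh assumptions of earlier work are removed. For the periodic problem with $H^s$ solutions we prove the order $\min\{k+1,\frac{2k+1}{2k+2}s\}$ for every $s\ge0$. For uniformly dissipative fluxes, this order cannot be improved on any quasi-uniform family of simplicial meshes.
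\end{abstract}

\section{Introduction}

Maxwell equations with random currents describe fluctuations of the electromagnetic field \cite{RKT}. Their temporal discretization in the case of multiplicative noise was analyzed by Chen, Hong and Ji \cite{CHJ} and by Cohen et al.\ \cite{CCHS}. This paper is about the spatial error of discontinuous Galerkin (DG) methods with polynomials of degree $k$.

In \cite{SSX}, Sun, Shu and Xing proved the mean-square order $k+1$ for multiplicative noise in one and two dimensions, following their work \cite{SSXadd} on additive noise. They consider periodic solutions in $H^{k+2}$ driven by a scalar Brownian motion. Their triangulations are quasi-uniform, and all edges must be uniformly transversal to a fixed direction. The analysis rests on the global projections of Sun and Xing \cite{SX}, which are related to the projection of Cockburn, Gopalakrishnan and Sayas \cite{CGS}. Estimates in higher moments were recently obtained by Chen, Li and Xing \cite{CLX} for DG approximations of stochastic convection-diffusion equations.

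These projections are built for the pair of operators gradient and divergence, and they do not cover the three-dimensional Maxwell system. For that system, Chen \cite{Chen} analyzed the upwind method with $k=1$ and additive noise, and obtained the spatial order $s-1/2$ for $H^s$ solutions, $s=1,2$. Chen et al.\ \cite{CHJL} obtained the order $1/2$ for an ergodic full discretization. Even without noise, the best order known to us for the upwind method on general tetrahedral meshes is $k+1/2$; see Hochbruck and Pa\v{z}ur \cite{HPa} and Hochbruck and Sturm \cite{HS}. This is the classical order for scalar transport \cite{JP}, where Peterson \cite{Pet} showed that the half order can really be lost. Other discretizations of Hamiltonian type were analyzed by Cockburn, Du and S\'anchez \cite{CDS}, and Ern and Guermond \cite{EG} proved spectral correctness of the first-order DG formulation.

In this paper we show that the half order is not lost for Maxwell equations. Theorem \ref{thm:opt} gives the order $k+1$ on every shape-regular simplicial mesh in dimensions one, two and three. It allows infinite-dimensional noise, heterogeneous media, and perfectly conducting Lipschitz polyhedra, and it contains the results of \cite{SSX} on intervals and triangles. To our knowledge the three-dimensional estimate is new also for the deterministic equations, including the upwind finite volume method $k=0$. We then determine how the order depends on the regularity. For periodic $H^s$ solutions, Theorems \ref{thm:sharp} and \ref{thm:rect} give the order
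\begin{equation}\label{gamma}
\gamma(s)=\min\Big\{k+1,\ \frac{2k+1}{2k+2}\,s\Big\},\qquad s\ge0,
\end{equation}
and Theorem \ref{thm:lower} gives a matching lower bound for uniformly dissipative fluxes. For these fluxes, the full order $k+1$ thus holds exactly when
\begin{equation}\label{sk}
s\ge s_k:=k+1+\frac{k+1}{2k+1}.
\end{equation}

The main new ingredient is the inequality
\[
|V|_J\le Ch^{1/2}\norm{A_hV},
\]
where $A_h$ is the DG Maxwell operator and $|V|_J$ is the $L^2$ norm of the jumps of a discrete field $V$. Its proof combines the skew-symmetry of the Maxwell operator with the regular decomposition of $H(\mathrm{curl})$ \cite{HPe} and an approximation argument of Veeser \cite{Vee}. Discrete Poincar\'e inequalities and duality arguments for $A_h$ also appear in \cite{EG}. To obtain \eqref{gamma} we carry the correction function idea of Cao, Zhang and Zou \cite{CZZ} over to unstructured meshes. The exponent in \eqref{gamma} has the form known for difference schemes of order $2k+1$ with rough data \cite{BTW}, and $2k+1$ is the familiar order of the DG method in negative norms and in its dissipation error \cite{CLSS,Ain}.

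The paper is organized as follows. Section \ref{sec:scheme} introduces the equations and the scheme, and establishes stability. Section \ref{sec:opt} proves the jump estimate and the optimal error estimate. Section \ref{sec:rough} treats solutions of limited regularity on simplicial and rectangular meshes, and proves the lower bound. Section \ref{sec:end} contains concluding remarks.

\section{Stochastic Maxwell equations with multiplicative noise}\label{sec:scheme}

Let $D$ be a periodic box in dimension $d\in\{1,2,3\}$, or a bounded Lipschitz polyhedron in dimension $d=3$. The unknown $U$ and the operator $A=\sum_jA_j\partial_j$, whose matrices $A_j$ are symmetric, are
\[
\begin{array}{lll}
d=3:& U=(\mathbf E,\mathbf H),& AU=(-\nabla\times\mathbf H,\ \nabla\times\mathbf E),\\
d=2:& U=(E,\bw),& AU=-(\nabla\cdot\bw,\ \nabla E),\\
d=1:& U=(v,u),& AU=(u_x,\ v_x).
\end{array}
\]
The last two are the systems of \cite{SSX}. On a polyhedron we impose $\bn\times\mathbf E=0$ on $\partial D$, so that $\cD(A)=H_0(\mathrm{curl})\times H(\mathrm{curl})$. In all cases $A$ is skew-adjoint on $L^2=L^2(D)$, and we denote its kernel by $\cN$. We write $(\cdot,\cdot)$ and $\norm{\cdot}$ for the inner product and norm of $L^2$, and $\norm{\cdot}_s$ for the norm of $H^s$.

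The medium is described by a bounded, symmetric, uniformly positive definite matrix field $M(x)$, for instance $M=\mathrm{diag}(\epsilon,\mu)$. With $L=M^{-1}A$, we consider
\begin{equation}\label{model}
dU+LU\,dt=b(t,U)\,dt+G(t,U)\,dW_t,\qquad U(0)=U_0,\qquad 0\le t\le T.
\end{equation}
Here $W$ is a cylindrical Wiener process on a separable Hilbert space $\mathcal K$, defined on a filtered probability space $\Omega$. The measurable coefficient $b$ takes values in $L^2$, and $G$ takes values in the Hilbert--Schmidt operators from $\mathcal K$ to $L^2$. Norms of such operators are always Hilbert--Schmidt norms. We assume that, for $X,Z\in L^2$,
\begin{equation}\label{lip}
\begin{aligned}
\norm{b(t,X)-b(t,Z)}+\norm{G(t,X)-G(t,Z)}&\le C\norm{X-Z},\\
\norm{b(t,0)}+\norm{G(t,0)}&\le C.
\end{aligned}
\end{equation}
Fix $p\in[2,\infty)$. For a Hilbert space $\mathcal X$ put
\[
\cC^p(\mathcal X)=L^p(\Omega;C([0,T];\mathcal X)),\qquad \cI^p(\mathcal X)=L^p(\Omega;L^2(0,T;\mathcal X)).
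\]
For initial data in $L^p(\Omega;L^2)$, equation \eqref{model} has a unique mild solution in $\cC^p(L^2)$ \cite{DZ}. The setting of \cite{SSX} is $d\le2$, $M=I$, $b=0$ and $\mathcal K=\mathbb R$.

Let $\Th$ be a conforming, shape-regular simplicial mesh of $D$. For $d=1$ this means that adjacent cells have comparable lengths. Let $h_K$ be the diameter of a cell $K$, let $\hT$ be the function equal to $h_K$ on $K$, and let $h=\max_Kh_K\le1$. The DG space $\Vh$ consists of the fields whose components belong to $P^k(K)$ on each cell, and $P$ is the $L^2$ projection onto $\Vh$. We write $\AT$ for $A$ applied cell by cell, and $H^j(\Th)$ for the broken Sobolev space, whose norm is also denoted by $\norm{\cdot}_j$.

Put $A_\bn=\sum_jn_jA_j$. On an interior face with unit normal $\bn$ pointing from $K^-$ to $K^+$, define
\[
\{U\}=\tfrac12(U^++U^-),\qquad [U]=A_\bn(U^+-U^-).
\]
On a boundary face put $\{U\}=U$ and $[U]=-(0,\bn\times\mathbf E)$. A field $U\in H^1(\Th)$ lies in $\cD(A)$ if and only if $[U]=0$ on all faces. Let $\langle\cdot,\cdot\rangle$ be the $L^2$ inner product over all faces, and let $|U|_J^2=\langle[U],[U]\rangle$. We use the numerical flux
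\[
\widehat U=\{U\}-\Gamma[U],
\]
where $\Gamma$ is a constant matrix on each face, bounded uniformly over faces and meshes. Define
\begin{align}
a_h(U,V)&=-(U,\AT V)-\langle\widehat U,[V]\rangle\label{form1}\\
&=(\AT U,V)+\langle[U],\{V\}\rangle+\langle\Gamma[U],[V]\rangle.\label{form2}
\end{align}
The two expressions agree by integration by parts. The DG scheme is to find $U_h(t)\in\Vh$ such that, for all $V\in\Vh$,
\begin{equation}\label{scheme}
(M\,dU_h,V)+a_h(U_h,V)\,dt=(Mb(t,U_h),V)\,dt+(MG(t,U_h)\,dW_t,V),
\end{equation}
with an initially measurable $U_h(0)\in L^p(\Omega;\Vh)$.

Throughout, the flux satisfies one of the following conditions.
\begin{itemize}
\item[(F1)] $d\in\{1,2,3\}$, and there is $\beta>0$ such that $\Gamma z\cdot z\ge\beta|z|^2$ for all vectors $z$, on every face.
\item[(F2)] $d=1$ and $\Gamma=\begin{pmatrix}\beta_2&\alpha\\-\alpha&\beta_1\end{pmatrix}$, with constants $\beta_1,\beta_2\ge0$ and $\alpha^2+\beta_1\beta_2\ne0$.
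\item[(F3)] $d=2$ and $\Gamma=\begin{pmatrix}\beta_2&-\alpha\bn^{\mathsf T}\\ \alpha\bn&0\end{pmatrix}$, with constants $\beta_2>0$ and $\alpha\ne0$. The normals are oriented so that $\br\cdot\bn\ge0$ for a fixed unit vector $\br$.
\end{itemize}
We call the fluxes in (F1) uniformly dissipative. They include the upwind flux, for which $\Gamma=I/2$ on interior faces when $M=I$. Condition (F2) is the one-dimensional assumption of \cite{SSX}. The fluxes of \cite{SSX} on triangles satisfy (F1) if $\beta_1>0$ and (F3) if $\beta_1=0$. Unlike \cite{SSX}, we need no lower bound on $|\br\cdot\bn|$. The constants $C,c>0$ may depend on $D$, $T$, $M$, $k$, $p$, the Sobolev index, the shape regularity, and the constants in \eqref{lip} and in the flux, but not on $h$.

Define $A_h:\Vh\to\Vh$ and the defect $\cE:H^1(\Th)\to\Vh$ by
\[
(A_hU,V)=a_h(U,V),\qquad (\cE Z,V)=a_h(Z-PZ,V),\qquad V\in\Vh.
\]
Averaging \eqref{form1} and \eqref{form2} gives the energy identity
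\begin{equation}\label{energy}
(A_hV,V)=\langle\Gamma[V],[V]\rangle\ge0.
\end{equation}
Let $\Sigma$ change the sign of the second of the two components of $U$. Then $A\Sigma=-\Sigma A$ and $[\Sigma U]=-\Sigma[U]$. By \eqref{form1} and \eqref{form2}, $\Sigma A_h^*\Sigma$ is the DG operator with flux matrix $\Sigma\Gamma^{\mathsf T}\Sigma$. This matrix satisfies the same condition as $\Gamma$. Hence \emph{every bound of $|V|_J$ in terms of $A_h$ also holds with $A_h^*$ in place of $A_h$}. Both operators vanish on
\[
\cN_h=\cN\cap\Vh=\{V\in\Vh:[V]=0,\ \AT V=0\}.
\]

\begin{lemma}[\textbf{Consistency}]\label{lem:cons}
Let $V\in\Vh$, $1\le j\le k+1$ and $Z\in H^j(\Th)$. Then
\begin{gather}
\norm{\hT^{1/2}(A_hV-\AT V)}\le C|V|_J,\label{lift}\\
|(\cE Z,V)|\le Ch^{j-1/2}\norm Z_j|V|_J,\qquad \norm{\cE Z}\le Ch^{j-1}\norm Z_j.\label{defect}
\end{gather}
If in addition $Z\in\cD(A)$, then
\begin{gather}
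A_hPZ=PAZ-\cE Z,\label{cons}\\
|(A_hV,Z)+(V,AZ)|\le Ch^{1/2}\norm Z_1|V|_J.\label{adj}
\end{gather}
\end{lemma}

\begin{proof}
Estimate \eqref{lift} follows from \eqref{form2} and the discrete trace inequality $\norm\Phi_{\partial K}\le Ch_K^{-1/2}\norm\Phi_K$. The field $\eta=Z-PZ$ is orthogonal to $\AT V$ and satisfies $\norm\eta_{\partial K}\le Ch_K^{j-1/2}\norm Z_{j,K}$. By \eqref{form1}, $(\cE Z,V)=-\langle\widehat\eta,[V]\rangle$. This gives \eqref{defect}, where the second bound also uses the discrete trace inequality.

If $[Z]=0$, then $a_h(Z,V)=(AZ,V)$, which is \eqref{cons}. Moreover $a_h(V,Z)=-(V,AZ)$. Therefore
\[
(A_hV,Z)+(V,AZ)=-a_h(V,\eta)=-\langle[V],\{\eta\}+\Gamma^{\mathsf T}[\eta]\rangle,
\]
and \eqref{adj} follows.
\end{proof}

Let $P_M$ be the projection onto $\Vh$ that is orthogonal for the inner product $(M\cdot,\cdot)$, and define $L_h:\Vh\to\Vh$ by $(ML_hU,V)=a_h(U,V)$. The next lemma is the only place where the nonlinearity enters the error analysis.

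\begin{lemma}[\textbf{Semi-discrete stability}]\label{lem:stab}
Let $Y\in\cC^p(L^2)$ be a $\Vh$-valued It\^o process with
\[
dY+L_hY\,dt=P_M\big(b(t,U)+\varrho\big)dt+P_M\big(G(t,U)+\sigma\big)dW_t.
\]
Then
\[
\norm{U-U_h}_{\cC^p(L^2)}\le C\Big(\norm{U_0-U_h(0)}_{L^p(\Omega;L^2)}+\norm{U-Y}_{\cC^p(L^2)}+\norm\varrho_{\cI^p(L^2)}+\norm\sigma_{\cI^p(L^2)}\Big).
\]
\end{lemma}

\begin{proof}
The scheme is a finite-dimensional equation with Lipschitz coefficients, so $U_h\in\cC^p(L^2)$. The difference $\xi=Y-U_h$ satisfies $d\xi+L_h\xi\,dt=\tilde b\,dt+\tilde G\,dW_t$. By \eqref{lip},
\[
\norm{\tilde b}+\norm{\tilde G}\le C(\norm\xi+\theta),\qquad \theta=\norm{U-Y}+\norm\varrho+\norm\sigma.
\]
It\^o's formula for $(M\xi,\xi)$ and \eqref{energy} give
\[
\norm{\xi(t)}^2\le C\norm{\xi(0)}^2+C\int_0^t(\norm\xi^2+\theta^2)\,d\tau+C\Big|\int_0^t(M\xi,\tilde G\,dW_\tau)\Big|.
\]
Take the supremum over $[0,t]$, raise to the power $p/2$, and take expectations. Put $m(t)=\mathbb E\sup_{[0,t]}\norm\xi^p$. By the Burkholder--Davis--Gundy (BDG) and Young inequalities, the stochastic integral contributes at most $\frac12m(t)+C\,\mathbb E(\int_0^t\norm{\tilde G}^2d\tau)^{p/2}$. Hence
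\[
m(t)\le C\,\mathbb E\norm{\xi(0)}^p+C\,\mathbb E\Big(\int_0^T\theta^2d\tau\Big)^{p/2}+C\int_0^tm(\tau)\,d\tau.
\]
Gronwall's lemma and the triangle inequality complete the proof.
\end{proof}

\section{Optimal error estimate on simplicial meshes}\label{sec:opt}

\subsection{Estimate of the jumps}

We use two known facts about the continuous operator.

\smallskip\noindent
(R) \emph{For each $Z\in\cD(A)$ there is $\mathcal RZ\in H^1(D)\cap\cD(A)$ with}
\[
Z-\mathcal RZ\in\cN,\qquad \norm{\mathcal RZ}\le C\norm Z,\qquad \norm{\mathcal RZ}_1\le C\norm{AZ}.
\]
In the periodic case we take for $\mathcal R$ the orthogonal projection onto $\cN^\perp$. The bounds hold because the symbol of $A$ at frequency $\xi$ has its eigenvalues in $\{0,\pm i|\xi|\}$. On a Lipschitz polyhedron, by \cite{HPe}, each $z\in H(\mathrm{curl})$, respectively $H_0(\mathrm{curl})$, differs by a curl-free field from some $\psi\in H^1$, respectively $H^1_0$, with $\norm\psi\le C\norm z$ and $\norm\psi_1\le C(\norm z+\norm{\nabla\times z})$. We apply this to the part of $Z$ orthogonal to $\cN$. That part has norm at most $C\norm{AZ}$, by the Maxwell compactness property \cite{BPS}.

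\smallskip\noindent
(K) \emph{For $d=3$, each of the two components of a field in $\cN$ has the form $\nabla\varphi+\mathbf c$, where $\varphi\in H^1(D)$ and $\mathbf c$ is piecewise constant and curl-free in $D$. For the electric component on a polyhedron, $\varphi$ and $\bn\times\mathbf c$ vanish on $\partial D$.}

\smallskip\noindent
In the periodic case $\mathbf c$ is constant. On a polyhedron, (K) says that every de Rham cohomology class contains a closed Whitney form \cite{Hip}. For $d=2$ the scalar component of a field in $\cN$ is constant, and (K) holds for the vector component after a rotation by a right angle. For $d=1$ we have $\cN=\cN_h$.

The following lemma is a version of Veeser's comparison of local and global best approximations \cite{Vee}.

\begin{lemma}[\textbf{Approximation of the kernel}]\label{lem:ker}
For all $Y\in\cN$ and $V\in\Vh$,
\[
\mathrm{dist}_{L^2}(Y,\cN_h)\le C\big(\norm{Y-V}+\norm{\hT\AT V}\big).
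\]
\end{lemma}

\begin{proof}
It suffices to treat a component $y=\nabla\varphi+\mathbf c$ as in (K). Let $v$ be the corresponding component of $V$. By equivalence of norms on the reference cell and scaling, there is $q_K\in P^{k+1}(K)$ with
\[
\norm{v-\mathbf c-\nabla q_K}_K\le Ch_K\norm{\nabla\times v}_K.
\]
Normalize $q_K$ to have the same mean as $\varphi$ on $K$. Then
\[
\varepsilon_K:=\norm{\nabla(\varphi-q_K)}_K\le\norm{y-v}_K+Ch_K\norm{\nabla\times v}_K,
\qquad \norm{\varphi-q_K}_{\partial K}\le Ch_K^{1/2}\varepsilon_K.
\]
Since $\varphi$ has no jumps, $\sum_Fh_F^{-1}\norm{q^+-q^-}_F^2\le C\sum_K\varepsilon_K^2$, where $h_F$ is the diameter of the face $F$. The boundary values of $q$ satisfy the same bound if $\varphi\in H_0^1$. Averaging $q$ at the Lagrange nodes \cite{KP} gives a continuous piecewise polynomial $\varphi_h$ of degree $k+1$, vanishing on $\partial D$ if $\varphi$ does, with $\sum_K\norm{\nabla(q_K-\varphi_h)}_K^2\le C\sum_K\varepsilon_K^2$. The field $\nabla\varphi_h+\mathbf c$ is the required approximation.
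\end{proof}

We now split a discrete field into a kernel part, a regular part and a remainder. Two features will matter: the orthogonality in \eqref{dec1}, and the small factor $\delta$ in front of the jumps in \eqref{dec2}.

\begin{lemma}[\textbf{Decomposition}]\label{lem:dec}
Let $V\in\Vh$ and $0<\delta\le1$. Then $V=N+\Psi+R$, where $N\in\cN_h$, $\Psi\in H^1(D)\cap\cD(A)$, and
\begin{gather}
(V,A\Psi)=0,\label{dec1}\\
\norm\Psi_1\le C\big(\norm{A_hV}+\delta h^{-1/2}|V|_J\big),\label{dec2}\\
\norm R\le C\big(\delta^{-1}h\norm{A_hV}+h^{1/2}|V|_J\big).\label{dec3}
\end{gather}
The constant $C$ does not depend on $\delta$. In the periodic case, $\Psi\perp\cN$ and $\Psi$ has Fourier support in $|\xi|\le\delta/h$.
\end{lemma}

\begin{proof}
Write $f=A_hV$, $J=|V|_J$ and $\lambda=\delta/h$. For $Z\in\cD(A)$ we have $AZ=A\mathcal RZ$. Applying \eqref{adj} to $\mathcal RZ$ and using (R), we obtain
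\begin{equation}\label{weak}
|(V,AZ)|\le C\norm f\norm Z+Ch^{1/2}J\norm{AZ}.
\end{equation}
Split $V=V_0+V_1+V_2$ by the spectral projections of the self-adjoint operator $(-A^2)^{1/2}$ for the sets $\{0\}$, $(0,\lambda]$ and $(\lambda,\infty)$. These projections commute with $A$.

First take $Z=AV_1$ in \eqref{weak}. Then $(V,AZ)=-\norm{AV_1}^2$ and $\norm{AZ}\le\lambda\norm{AV_1}$. Next take the solution $Z\in\cN^\perp$ of $AZ=V_2$. Then $(V,AZ)=\norm{V_2}^2$ and $\norm Z\le\lambda^{-1}\norm{V_2}$. These two choices give
\begin{equation}\label{lowhigh}
\norm{AV_1}\le C(\norm f+\lambda h^{1/2}J),\qquad \norm{V_2}\le C(\lambda^{-1}\norm f+h^{1/2}J).
\end{equation}
Put $\Psi=\mathcal RV_1$. Then \eqref{dec2} holds, and
\[
(V,A\Psi)=(V,AV_1)=(V_1,AV_1)=0.
\]
In the periodic case $\Psi=V_1$, which proves the last assertion.

The field $Y=V-\Psi-V_2=V_0+(V_1-\mathcal RV_1)$ belongs to $\cN$. We apply Lemma \ref{lem:ker} to $Y$ and $V-P\Psi$. By the local approximation and $H^1$ stability of $P$, and by \eqref{lift},
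\begin{align*}
\norm{Y-(V-P\Psi)}&\le\norm{V_2}+Ch\norm\Psi_1,\\
\norm{\hT\AT(V-P\Psi)}&\le h\norm f+Ch^{1/2}J+Ch\norm\Psi_1.
\end{align*}
In view of \eqref{dec2} and \eqref{lowhigh}, there is $N\in\cN_h$ with $\norm{Y-N}\le C(\delta^{-1}h\norm f+h^{1/2}J)$. Then $R=Y-N+V_2$ satisfies \eqref{dec3}.
\end{proof}

\begin{theorem}[\textbf{Jump estimate}]\label{thm:jump}
Under any of the conditions (F1)--(F3), every $V\in\Vh$ satisfies
\begin{equation}\label{jump}
|V|_J\le Ch^{1/2}\norm{A_hV},\qquad |V|_J\le Ch^{1/2}\norm{A_h^*V}.
\end{equation}
\end{theorem}

\begin{proof}
It is enough to prove the first inequality. Write $f=A_hV$, $J=|V|_J$ and $\varepsilon=h^{1/2}\norm f$.

\emph{Case (F1).} Decompose $V$ as in Lemma \ref{lem:dec}. Since $A_h^*N=0$, identity \eqref{energy} gives
\[
\beta J^2\le(f,V)=(f,\Psi)+(f,R).
\]
By \eqref{adj}, \eqref{dec1} and \eqref{dec2},
\[
|(f,\Psi)|\le Ch^{1/2}\norm\Psi_1J\le C\varepsilon J+C\delta J^2.
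\]
By \eqref{dec3}, $|(f,R)|\le C\delta^{-1}\varepsilon^2+C\varepsilon J$. Fix $\delta$ so that $C\delta\le\beta/2$. Then $J^2\le C(\varepsilon J+\varepsilon^2)$, and hence $J\le C\varepsilon$.

\smallskip
The other two cases adapt the local arguments of \cite{CGS,SX}. Let $P_\perp(K)$ be the orthogonal complement of $P^{k-1}(K)$ in $P^k(K)$, with $P^{-1}=\{0\}$. If all components of $\Phi$ belong to $P_\perp(K)$, then $\Phi$ is orthogonal to $AV$ on $K$. By \eqref{form1}, with $\bn_K$ the outer normal,
\begin{equation}\label{local}
(f,\Phi)_K=\langle A_{\bn_K}(\widehat V-V|_K),\Phi\rangle_{\partial K}.
\end{equation}

\emph{Case (F2).} Let $z=V^+-V^-$ at each node and $B=\Gamma A_1$, so that $\widehat V=\{V\}-Bz$. Testing \eqref{local} with the Legendre polynomial of degree $k$ on the cell $I_j$ gives
\[
\big|(\tfrac12I-B)z_{j+1/2}+(-1)^k(\tfrac12I+B)z_{j-1/2}\big|\le Ch^{1/2}\norm f_{I_j}.
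\]
The matrix $B$ has trace zero and $B^2=(\alpha^2+\beta_1\beta_2)I$. It is therefore diagonalizable with real eigenvalues $\pm\nu$, where $\nu>0$. For each eigencomponent $\zeta$ of $z$, periodicity and the triangle inequality in $\ell^2$ give
\[
\big(\tfrac12+\nu-|\tfrac12-\nu|\big)\norm\zeta_{\ell^2}\le C\varepsilon.
\]
The factor on the left is positive, so $J\le C\varepsilon$.

\emph{Case (F3).} Write $V=(E,\bw)$. On each edge put $a=E^--E^+$ and $m=(\bw^--\bw^+)\cdot\bn$. Then $J^2=\norm a^2+\norm m^2$, with norms taken over all edges, and
\[
\widehat E=\{E\}+\alpha a-\beta_2m,\qquad \widehat\bw\cdot\bn=\{\bw\}\cdot\bn-\alpha m.
\]
On $\partial K$ define $e_K=\widehat E-E|_K$ and $g_K=(\widehat\bw-\bw|_K)\cdot\bn_K$. Direct calculation on an edge shows that
\begin{equation}\label{edge}
e^+-e^-=a,\qquad g^+e^++g^-e^-=\beta_2m^2,\qquad (e^+)^2-(e^-)^2=2\alpha a^2-2\beta_2am.
\end{equation}

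Suppose that $q\in P_\perp(K)$ vanishes on an edge $F$. Then $q$ is the product of the barycentric coordinate vanishing on $F$ and some $\tilde q\in P^{k-1}(K)$, and testing with $\tilde q$ shows that $q=0$. By scaling, $\norm q_F$ is equivalent to $h_K^{-1/2}\norm q_K$ for each edge $F$. Likewise, $\norm{\mathbf q\cdot\bn_K}_{\partial K}$ is equivalent to $h_K^{-1/2}\norm{\mathbf q}_K$ for $\mathbf q\in P_\perp(K)^2$. The traces $q$ and $\mathbf q\cdot\bn_K$ are orthogonal on $\partial K$ by the divergence theorem. They span spaces of dimensions $k+1$ and $2(k+1)$, and hence together they span all edgewise polynomials of degree $k$. So there is an orthogonal splitting
\[
e_K=q_K+e_K',\qquad q_K\in P_\perp(K),\qquad e_K'=\mathbf q_K\cdot\bn_K,\qquad \mathbf q_K\in P_\perp(K)^2.
\]
Testing \eqref{local} with $(0,\mathbf q_K)$ and with $(q_K,0)$ gives
\[
\norm{e_K'}_{\partial K}\le Ch^{1/2}\norm f_K,\qquad |\langle g_K,q_K\rangle_{\partial K}|\le Ch^{1/2}\norm f_K\norm{e_K}_{\partial K}.
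\]
Since $\sum_K(\norm{e_K}_{\partial K}^2+\norm{g_K}_{\partial K}^2)\le CJ^2$, the second identity in \eqref{edge} yields
\begin{equation}\label{mbound}
\beta_2\norm m^2=\sum_K\langle g_K,e_K\rangle_{\partial K}\le C\varepsilon J.
\end{equation}
Next, $\langle q_K^2,\br\cdot\bn_K\rangle_{\partial K}=2(q_K,\br\cdot\nabla q_K)_K=0$. It follows that $|\sum_K\langle e_K^2,\br\cdot\bn_K\rangle_{\partial K}|\le C\varepsilon J$, and the third identity in \eqref{edge} yields
\[
\sum_F(\br\cdot\bn)\norm a_F^2\le C(\varepsilon+\norm m)J.
\]
By shape regularity, every triangle $K$ has an edge $F_K$ on which $\br\cdot\bn\ge c$. This one edge controls $q_K$ on all of $\partial K$, so
\[
\norm{e_K}_{\partial K}\le C\big(\norm a_{F_K}+\norm m_{F_K}+\norm{e_K'}_{\partial K}\big).
\]
Square, sum over $K$, and use $a=e^+-e^-$. We obtain $J^2\le C(\varepsilon+\norm m)J$. Together with \eqref{mbound}, this gives $J\le C\varepsilon$.
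\end{proof}

\subsection{Projection and error estimate}

If $A_hV=0$, then $[V]=0$ by \eqref{jump}, and $\AT V=0$ by \eqref{lift}. The same holds for $A_h^*$. Thus $\ker A_h=\ker A_h^*=\cN_h$, and $A_h$ is a bijection of the orthogonal complement of $\cN_h$ in $\Vh$. We write $A_h^{-1}$ for its inverse on that space. By \eqref{defect}, $\cE Z\perp\cN_h$, so we can define the global projection
\[
\Pi Z=PZ+A_h^{-1}\cE Z,\qquad Z\in H^1(\Th).
\]

\begin{lemma}[\textbf{Projection error}]\label{lem:proj}
For $Z\in H^{k+1}(\Th)$ we have $\norm{\Pi Z-Z}\le Ch^{k+1}\norm Z_{k+1}$. If also $Z\in\cD(A)$, then $A_h\Pi Z=PAZ$ and $L_h\Pi Z=P_MLZ$.
\end{lemma}

\begin{proof}
For $\Phi\in\Vh$ orthogonal to $\cN_h$, estimates \eqref{defect} and \eqref{jump} give
\[
(A_h^{-1}\cE Z,\Phi)=(\cE Z,(A_h^*)^{-1}\Phi)\le Ch^{k+1/2}\norm Z_{k+1}\,h^{1/2}\norm\Phi.
\]
This proves the error bound. The first identity follows from \eqref{cons}. It implies $(ML_h\Pi Z,V)=(AZ,V)=(MLZ,V)$ for $V\in\Vh$, which is the second.
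\end{proof}

\begin{theorem}[\textbf{Optimal error estimate}]\label{thm:opt}
Let $k\ge0$, and assume \eqref{lip} and one of (F1)--(F3). Suppose that the solution of \eqref{model} takes values in $\cD(A)$ almost everywhere and that, with $\mathcal X=H^{k+1}(\Th)$,
\[
\mathcal M:=\norm{U_0}_{L^p(\Omega;\mathcal X)}+\norm{b(\cdot,U)-LU}_{\cI^p(\mathcal X)}+\norm{G(\cdot,U)}_{\cI^p(\mathcal X)}<\infty.
\]
Then the solution of \eqref{scheme} satisfies
\[
\Big(\mathbb E\sup_{0\le t\le T}\norm{U(t)-U_h(t)}^p\Big)^{1/p}\le C\norm{U_0-U_h(0)}_{L^p(\Omega;L^2)}+C\mathcal Mh^{k+1}.
\]
In particular, the error is at most $C\mathcal Mh^{k+1}$ if $U_h(0)=PU_0$.
\end{theorem}

\begin{proof}
Abbreviate $b=b(t,U)$ and $G=G(t,U)$. The equation $dU=(b-LU)\,dt+G\,dW_t$ holds in $\mathcal X$, so $\norm U_{\cC^p(\mathcal X)}\le C\mathcal M$ by the BDG inequality. Let $Y=\Pi U$. Since $L_hY=P_MLU$, the process $Y$ satisfies the equation in Lemma \ref{lem:stab} with
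\[
\varrho=(\Pi-I)(b-LU),\qquad \sigma=(\Pi-I)G.
\]
By Lemma \ref{lem:proj}, the norms of $U-Y$, $\varrho$ and $\sigma$ that appear in Lemma \ref{lem:stab} are at most $C\mathcal Mh^{k+1}$.
\end{proof}

\begin{remark}
The hypotheses of \cite{SSX} include $U\in\cI^2(H^{k+2})$ and $G(\cdot,U)\in\cI^2(H^{k+1})$, with $M=I$ and $b=0$. They imply that $\mathcal M$ is finite and independent of $h$ for $p=2$. So Theorem \ref{thm:opt} contains the estimates of \cite{SSX} on intervals and triangles, without quasi-uniformity or transversality. Since only broken norms occur, the fields may jump across material interfaces resolved by the mesh.
\end{remark}

\section{Solutions with limited regularity}\label{sec:rough}

In this section $D$ is periodic and $M=I$, so that $L_h=A_h$ and $P_M=P$. Sobolev norms are defined by Fourier series. Recall $\gamma(s)$ and $s_k$ from \eqref{gamma} and \eqref{sk}, and note that $k+1<s_k\le2k+2$.

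\subsection{Simplicial meshes}

We first show that the powers of $A_h$ control the jumps of a discrete field as well as Sobolev norms control the jumps of an $L^2$ projection.

\begin{lemma}[\textbf{Higher order jump estimate}]\label{lem:high}
For $1\le j\le k+1$ and $V\in\Vh$,
\begin{equation}\label{highjump}
|V|_J\le Ch^{j-1/2}\norm{A_h^jV}.
\end{equation}
The same holds for $A_h^*$.
\end{lemma}

\begin{proof}
Neither side changes when an element of $\cN_h$ is added to $V$, so we may assume $V\perp\cN_h$. Along with \eqref{highjump}, we prove the following statement by induction for $0\le j\le k+1$.
\begin{itemize}
\item[$(S_j)$] For each $V\in\Vh$ with $V\perp\cN_h$, there is $Z\in H^j\cap\cN^\perp$ such that
\[
h^{-j}\norm{V-Z}+\norm Z_j\le C\norm{A_h^jV}.
\]
\end{itemize}
For $j=0$ take $Z=0$. Now let $j\ge1$, assume $(S_{j-1})$, and put $g=\norm{A_h^jV}$. Since $A_hV\perp\cN_h$, there is $Y\in\cN^\perp$ with $\norm{A_hV-Y}\le Ch^{j-1}g$ and $\norm Y_{j-1}\le Cg$. Let $X\in\cN^\perp$ solve $AX=Y$. Then $\norm X_j\le Cg$. For $V'=V-PX$, relations \eqref{cons} and \eqref{defect} give
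\[
\norm{A_hV'}=\norm{P(A_hV-Y)+\cE X}\le Ch^{j-1}g.
\]
Hence $|V'|_J\le Ch^{j-1/2}g$ by Theorem \ref{thm:jump}. Also $|PX|_J=|PX-X|_J\le Ch^{j-1/2}g$. This proves \eqref{highjump}.

Next apply Lemma \ref{lem:dec} to $V'$ with $\delta=1$. We obtain $V'=N+\Psi+R$ with $\norm\Psi_1\le Ch^{j-1}g$ and $\norm R\le Ch^jg$. The Fourier support of $\Psi$ lies in $|\xi|\le1/h$, so $\norm\Psi_j\le Ch^{1-j}\norm\Psi_1\le Cg$. Put $Z=X+\Psi\in\cN^\perp$. The field
\[
V-Z=N+R+(PX-X)
\]
is orthogonal to $\cN_h$, and therefore $\norm{V-Z}\le\norm{R+PX-X}\le Ch^jg$. This proves $(S_j)$.
\end{proof}

We now add further correction terms to $\Pi$ and remove the high frequencies. Let $S_\lambda$ be the Fourier truncation to $|\xi|\le\lambda$, and define
\begin{equation}\label{pistar}
\Lambda=h^{-\frac{2k+1}{2k+2}},\qquad
\widetilde\Pi=P+\sum_{j=1}^{k+1}A_h^{-j}\cE A^{j-1},\qquad
\Pi_\star=\widetilde\Pi S_\Lambda.
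\end{equation}

\begin{lemma}[\textbf{Corrected projection}]\label{lem:star}
For all $s\ge0$ and $Z\in H^s$,
\begin{equation}\label{star}
\norm{\Pi_\star Z-Z}+\norm{A_h\Pi_\star Z-\Pi_\star AZ}\le Ch^{\gamma(s)}\norm Z_s.
\end{equation}
\end{lemma}

\begin{proof}
The duality argument of Lemma \ref{lem:proj}, with \eqref{highjump} in place of \eqref{jump}, gives
\begin{equation}\label{neg}
\norm{A_h^{-j}\cE X}\le Ch^{k+j}\norm X_{k+1},\qquad 1\le j\le k+1.
\end{equation}
For smooth $X$, identity \eqref{cons} makes the sums telescope:
\begin{equation}\label{tele}
A_h\widetilde\Pi X-\widetilde\Pi AX=-A_h^{-k-1}\cE A^{k+1}X.
\end{equation}
We may assume $s\le s_k$. Then
\[
h^{\gamma(s)}=\Lambda^{-s},\qquad h^{k+1}=\Lambda^{-s_k},\qquad h^{2k+1}=\Lambda^{-2k-2}.
\]
Let $X=S_\Lambda Z$, so that $\norm{Z-X}\le\Lambda^{-s}\norm Z_s$. Since $1\le\Lambda\le1/h$, estimate \eqref{neg} gives
\[
\norm{\widetilde\Pi X-X}\le C\sum_{j=1}^{k+1}h^{k+j}\norm X_{k+j}\le Ch^{k+1}\norm X_{k+1}\le C\Lambda^{-s_k}\norm X_{s_k}\le C\Lambda^{-s}\norm Z_s.
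\]
Finally, $S_\Lambda$ commutes with $A$. By \eqref{tele} and \eqref{neg}, the second term in \eqref{star} is at most $Ch^{2k+1}\norm X_{2k+2}\le C\Lambda^{-s}\norm Z_s$.
\end{proof}

\begin{theorem}[\textbf{Error estimate for $H^s$ solutions}]\label{thm:sharp}
Let $D$ be periodic, $M=I$, $k\ge0$ and $s\ge0$. Assume \eqref{lip} and one of (F1)--(F3). Let $U$ be the mild solution of \eqref{model}, and put
\[
\mathcal M_s=\norm{U_0}_{L^p(\Omega;H^s)}+\norm{b(\cdot,U)}_{\cI^p(H^s)}+\norm{G(\cdot,U)}_{\cI^p(H^s)}.
\]
If $U_h(0)=PU_0$, then
\begin{equation}\label{sharp}
\Big(\mathbb E\sup_{0\le t\le T}\norm{U(t)-U_h(t)}^p\Big)^{1/p}\le C\mathcal M_sh^{\gamma(s)}.
\end{equation}
If $b=0$, then $\mathcal M_s\le C\norm{U(T)}_{L^p(\Omega;H^s)}$, so no separate regularity assumption on the noise is needed.
\end{theorem}

\begin{proof}
The group $e^{tA}$ is unitary on $H^s$, and
\begin{equation}\label{mild}
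e^{tA}U(t)=U_0+\int_0^te^{\tau A}b\,d\tau+\int_0^te^{\tau A}G\,dW_\tau.
\end{equation}
Hence $\norm U_{\cC^p(H^s)}\le C\mathcal M_s$ by the BDG inequality. The truncation $S_\Lambda U$ satisfies the truncated equation in the strong sense. So $Y=\Pi_\star U$ satisfies the equation in Lemma \ref{lem:stab} with
\[
\varrho=(\Pi_\star-I)b+(A_h\Pi_\star-\Pi_\star A)U,\qquad \sigma=(\Pi_\star-I)G.
\]
We also have $\norm{U_0-PU_0}\le\norm{U_0-\Pi_\star U_0}$. Now \eqref{sharp} follows from Lemmas \ref{lem:stab} and \ref{lem:star}.

If $b=0$, applying $S_\lambda$ to \eqref{mild} gives an $H^s$-valued martingale. Doob's inequality and the lower BDG inequality yield
\[
\norm{S_\lambda U_0}_{L^p(\Omega;H^s)}+\norm{S_\lambda G}_{\cI^p(H^s)}\le C\norm{U(T)}_{L^p(\Omega;H^s)}.
\]
The last assertion follows as $\lambda\to\infty$.
\end{proof}

\subsection{Rectangular meshes}

The same order holds for the energy-conserving scheme on rectangles studied in \cite{SSX}. Let $d=2$, and let $\Vh$ be the space of piecewise $Q^k$ fields on the product of two one-dimensional meshes as in Section \ref{sec:scheme}. Let $D^\alpha$ be the one-dimensional DG derivative with flux $\{q\}+\alpha(q^+-q^-)$. For $\alpha_1,\alpha_2\ne0$, the scheme is \eqref{scheme} with
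\begin{equation}\label{rect}
A_h(E,w_1,w_2)=-\big(D_x^{\alpha_1}w_1+D_y^{\alpha_2}w_2,\ D_x^{-\alpha_1}E,\ D_y^{-\alpha_2}E\big).
\end{equation}

\begin{theorem}[\textbf{Error estimate on rectangles}]\label{thm:rect}
The conclusions of Theorem \ref{thm:sharp} hold for the scheme \eqref{rect}.
\end{theorem}

\begin{proof}
Consider first $d=1$ and (F2) with $\beta_1=\beta_2=0$, so that $A_h(v,u)=(D^\alpha u,D^{-\alpha}v)$. Each of $A$, $A_h^{-1}$ and $\cE$ interchanges the two components, and each term of the sum in \eqref{pistar} has an even number of these factors. Therefore $\Pi_\star(v,u)=(\pi^{-\alpha}v,\pi^\alpha u)$ for two scalar operators $\pi^{\pm\alpha}$. Lemma \ref{lem:star} says that
\[
\norm{\pi^{\pm\alpha}z-z}+\norm{D^{\pm\alpha}\pi^{\pm\alpha}z-\pi^{\mp\alpha}z'}\le Ch^{\gamma(s)}\norm z_s.
\]
The case $s=0$ shows that $\pi^{\pm\alpha}$ are uniformly bounded on $L^2$. In two dimensions define
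\[
\Pi_\star(E,w_1,w_2)=\big(\pi_x^{-\alpha_1}\pi_y^{-\alpha_2}E,\ \pi_x^{\alpha_1}\pi_y^{-\alpha_2}w_1,\ \pi_x^{-\alpha_1}\pi_y^{\alpha_2}w_2\big).
\]
Each of the four terms of $A_h\Pi_\star-\Pi_\star A$ is an operator $D^{\pm\alpha}\pi^{\pm\alpha}-\pi^{\mp\alpha}\partial$ in one variable, composed with a bounded $\pi$ in the other. Also $\pi_x\pi_y-I=\pi_x(\pi_y-I)+(\pi_x-I)$. So \eqref{star} holds. Since $(D^\alpha)^*=-D^{-\alpha}$, the operator \eqref{rect} is skew-symmetric, and Lemma \ref{lem:stab} remains valid. The proof of Theorem \ref{thm:sharp} now applies without change.
\end{proof}

\subsection{Lower bound}

We show that the order $\gamma(s)$ is exact. This requires no special mesh, and a different discrete initial condition does not help.

\begin{theorem}[\textbf{Sharpness}]\label{thm:lower}
Let $D$ be periodic, $M=I$, $k\ge0$ and $s\ge0$. Assume (F1), and consider any quasi-uniform family of simplicial meshes. Take $b=0$ and $G(t,U)=U$, with a scalar Brownian motion $W$. There are $c,h_0>0$ with the following property. For each mesh with $h\le h_0$, there is a smooth deterministic $U_0$ with $\norm{U_0}_s\le1$ such that, for every deterministic $U_h(0)\in\Vh$,
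\[
\sup_{0\le t\le T}\big(\mathbb E\norm{U(t)-U_h(t)}^2\big)^{1/2}\ge ch^{\gamma(s)}.
\]
For these data, $\mathcal M_s\le C$.
\end{theorem}

\begin{proof}
The exact and discrete solutions are $e^{W_t-t/2}$ times the corresponding solutions without noise. This factor has second moment $e^t\ge1$, and its supremum over $[0,T]$ has all moments. So $\mathcal M_s\le C$, and it suffices to bound the deterministic error from below.

Let $\phi=\mathbf c\,e^{i\kappa x_1}$, where $A_1\mathbf c=\mathbf c$, $\norm\phi=1$, and $\kappa>0$ is a frequency of the periodic box. The solution without noise starting from $\phi$ is $e^{-i\kappa t}\phi$. We shall choose $\kappa$ so that every complex solution of $u_h'+A_hu_h=0$ satisfies
\begin{equation}\label{goal}
\varepsilon:=\max_{0\le t\le T}\norm{u_h(t)-e^{-i\kappa t}\phi}\ge ch^{\gamma(s)}\norm\phi_s.
\end{equation}
By linearity, the real part or the imaginary part of $\phi/\norm\phi_s$ then has the asserted property.

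Suppose $s>s_k$, and fix $\kappa$ independently of $h$. By Taylor expansion and shape regularity, the distance in $L^2(K)$ from $\phi$ to the polynomials of degree $k$ is at least $ch_K^{k+1}|K|^{1/2}$ for small $h$. So \eqref{goal} already holds at $t=0$.

Suppose $s\le s_k$. For small $h$ we can choose $\kappa\in[\Lambda/2,\Lambda]$. Then $h\kappa\le1$ and $h^{\gamma(s)}\norm\phi_s\le C$, so we need to show that $\varepsilon\ge c$. Fix $\chi\in C_0^\infty(0,T)$ with $\chi\ge0$ and $\int\chi=1$, and put
\[
v=\int_0^T\chi(t)e^{i\kappa t}u_h(t)\,dt,\qquad z=(A_h-i\kappa)v.
\]
Integration by parts gives $z=\int_0^T\chi'(t)\big(e^{i\kappa t}u_h(t)-\phi\big)\,dt$. Hence
\begin{equation}\label{vz}
\norm v\ge1-\varepsilon,\qquad \norm z\le C\varepsilon.
\end{equation}
The operator $\AT$ lowers the polynomial degree, so $\AT^{k+1}=0$ on $\Vh$. By quasi-uniformity its norm on $\Vh$ is at most $C/h$. Thus
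\[
\norm{(i\kappa-\AT)^{-1}}\le\sum_{j=0}^k\kappa^{-j-1}(C/h)^j\le C\kappa^{-k-1}h^{-k}\le Ch^{1/2}.
\]
We apply this to the identity $(i\kappa-\AT)v=(A_h-\AT)v-z$. By \eqref{lift} and quasi-uniformity,
\[
\norm v\le C|v|_J+Ch^{1/2}\norm z.
\]
On the other hand, (F1) and \eqref{energy} give $\beta|v|_J^2\le\mathrm{Re}\,(z,v)\le\norm z\norm v$. It follows that $\norm v\le C\norm z$. By \eqref{vz}, $1-\varepsilon\le C\varepsilon$, which proves \eqref{goal}.
\end{proof}

\begin{remark}
For $k=0,1,2$ the thresholds are $s_k=2$, $8/3$ and $18/5$. Thus the regularity $H^{k+2}$ assumed in \cite{SSX} is more than is needed when $k\ge1$, while $H^{k+1}$ is never enough for a uniformly dissipative flux. For $k=1$, the exact order is $3/4$ for $H^1$ solutions and $3/2$ for $H^2$ solutions. These may be compared with the orders $1/2$ and $3/2$ proved in \cite{Chen} on a perfectly conducting cuboid.
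\end{remark}

\section{Concluding remarks}\label{sec:end}

We have proved that DG methods with uniformly dissipative fluxes for stochastic Maxwell equations converge with order $k+1$ on all shape-regular simplicial meshes, in up to three dimensions. For the periodic problem, the exact order for $H^s$ solutions is $\min\{k+1,\frac{2k+1}{2k+2}s\}$. The upper bound extends to the remaining fluxes of \cite{SSX} on intervals, triangles and rectangles, but we do not claim that it is sharp for those fluxes. All the estimates concern the semi-discrete method. On polyhedra and in heterogeneous media, the regularity in Theorem \ref{thm:opt} is an assumption on the solution, and the exact order for singular solutions is not determined here.

\end{document}
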